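\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ome}{\Omega_\e}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vre}{\vr_\e}
\newcommand{\vte}{\vt_\e}
\newcommand{\vu}{\mathbf u}
\newcommand{\vue}{\vu_\e}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vf}{\mathbf f}
\newcommand{\vq}{\mathbf q}
\newcommand{\vV}{\mathbf V}
\newcommand{\vp}{\boldsymbol\varphi}
\newcommand{\St}{\mathbb S}
\newcommand{\Id}{\mathbb I}
\newcommand{\Bog}{\mathcal B}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dS}{\,{\rm d}S}
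\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}

\title{A short proof of homogenization for the stationary\\
Navier--Stokes--Fourier system in domains with tiny holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu and Pokorn\'y proved that sufficiently small holes in a three dimensional domain leave no trace in the homogenization limit of the stationary compressible Navier--Stokes--Fourier system. We give a short proof of their theorem in its full range of exponents. It uses one cut-off function, one extension of the temperature, and no commutator estimates.
\end{abstract}

\section{Introduction}

Suppose that a fluid fills a three dimensional container with many holes of size $\e^\alpha$, placed at distances of order $\e$ from each other. The homogenization problem is to find the equations which govern the flow as $\e\to0$. For steady incompressible flows the answer is due to Tartar \cite{Tartar} and Allaire \cite{Allaire}: Darcy's law appears if $1\le\alpha<3$, Brinkman's law if $\alpha=3$, and the original equations survive if $\alpha>3$.

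For compressible fluids, the case $\alpha=1$ was studied by Masmoudi \cite{Masmoudi} and by Feireisl, Novotn\'y and Takahashi \cite{FNT}. Tiny holes were treated in \cite{FL,DFL} for steady isentropic flows and in \cite{LS} for unsteady ones. The theorem for the steady heat conducting fluid, which is our subject, belongs to Lu and Pokorn\'y \cite{LP}. Pokorn\'y and Sk\v r\'\i\v sovsk\'y \cite{PS} dealt with the evolutionary system and with the entropy inequality, and Oschmann \cite{Osch} carried the method of \cite{LP} over to random holes. For later developments see \cite{OP,CO}.

The proofs in \cite{LP,Osch} rest on three blocks: a Bogovskii operator on the perforated domain, imported from other papers; extension and trace estimates for the temperature; and the effective viscous flux identity. We replace each block by a short direct argument.

\emph{Pressure.} One inequality of Hardy type shows that cutting off at the scale of the holes is a bounded operation. The Bogovskii operator is then given by a one-line formula. This follows the scheme of Diening, Feireisl and Lu \cite{DFL}, which goes back to \cite{Tartar,Allaire}; see also \cite[Appendix A]{Bravin} for a single hole in the plane. However, \cite{DFL} needs two families of cut-off functions and inverts the divergence on cells which contain both scales $\e$ and $\e^\alpha$. Our cells are rescaled copies of fixed domains. The same cut-off also removes the holes from the momentum equation.

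\emph{Temperature.} In \cite{LP} the functions $\vt$, $\vt^{m/2}$ and $\log\vt$ are extended separately. We apply the same extension operator, due to \cite{CSJP,CD}, only to $\log\vt+\vt^{m/2}$. This gives all the bounds and the positivity of the limit at once. The induction on $m$, the argument with exceptional sets and the $L^{2m}$ trace estimate of \cite{LP} are no longer needed.

\emph{Density.} The effective viscous flux and its test function are due to Lions \cite{Lions}. For temperature dependent viscosities, the usual argument \cite{Feireisl,MPZ}, whose outline \cite{LP} follows, needs two commutator lemmas for Riesz operators, one of them of Coifman--Meyer type. Here both are replaced by the pointwise identity \eqref{algebra}. It writes the convective term and the unwanted viscous term in the same form: a strongly convergent coefficient times the product of a solenoidal field and a gradient. One integration by parts disposes of both. This is the elementary case of the div--curl lemma \cite{Murat}; for steady flows with constant viscosities, related arguments are in \cite{Novotny,PerrinSaleh}.

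Apart from textbook facts on Sobolev spaces, we use only the classical results listed in Section \ref{s:tools}, none of which concerns perforated domains. Throughout, $C$ is a constant independent of $\e$, $q'$ is the exponent conjugate to $q$, $\langle v\rangle_D$ is the mean of $v$ over $D$, and $L^q_0$ is the space of $L^q$ functions with mean zero.

\section{Problem formulation, main results}

\subsection{Perforated domain}

Let $\Om\subset\R^3$ be a bounded $C^2$ domain, $\alpha>3$, $0<\e\le1$ and $r=\e^\alpha$. As in \cite{LP}, the fluid occupies the connected set $\Ome=\Om\setminus\bigcup_{n=1}^{N(\e)}\overline{T_n}$, where
\[
T_n=x_n+rT_n^0\subset B_{\delta_0r}(x_n),\qquad
B_n:=B_{2\delta_0r}(x_n)\subset Q_n:=B_{\delta_2\e}(x_n)\subset\Om .
\]
Here $\delta_0,\delta_2>0$ are fixed, the balls $Q_n$ are pairwise disjoint, and the $T_n^0$ are uniformly $C^2$ domains. The dependence of $x_n,T_n,B_n,Q_n$ on $\e$ is not displayed. We put
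\[
A_n=B_n\setminus\overline{T_n},\qquad U_\e=\bigcup_nB_n,\qquad
\Gamma_\e=\bigcup_n\partial T_n,\qquad d=3-\frac3\alpha\in(2,3).
\]
Each $A_n$ is a dilated copy of the reference cell $B_{2\delta_0}(0)\setminus\overline{T_n^0}$, and the reference cells are uniformly Lipschitz domains. Since $N(\e)\le C\e^{-3}$ and $r^3\e^{-3}=r^d$,
\begin{equation}\label{sizes}
|B_n|/|Q_n|\le Cr^d,\qquad |U_\e|\le Cr^d,\qquad |\Gamma_\e|\le Cr^{d-1},\qquad |\Ome|\ge\tfrac78|\Om| .
\end{equation}

\subsection{The model}

The density $\vr$, the velocity $\vu$ and the temperature $\vt$ satisfy
\begin{gather*}
\Div(\vr\vu)=0,\qquad \Div(\vr\vu\otimes\vu)+\nabla p-\Div\St=\vr\vf,\\
\Div\big((\vr e+\tfrac12\vr|\vu|^2+p)\vu-\St\vu+\vq\big)=\vr\vf\cdot\vu
\end{gather*}
in $\Ome$, with $\vu=\mathbf0$ and $\vq\cdot\mathbf n=L(\vt-\vt_0)$ on $\partial\Ome$, and with total mass $\int_{\Ome}\vr\dx=M_\e$. The constitutive relations are\footnote{We give $e$ as dictated by the Gibbs relation in \cite{LP}, and the sign in the boundary condition as dictated by the weak formulation there.}
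\begin{gather*}
p(\vr,\vt)=\vr^\gamma+\vr\vt,\qquad e=c_v\vt+\frac{\vr^{\gamma-1}}{\gamma-1},\qquad \vq=-\kappa(\vt)\nabla\vt,\\
\St=\mu(\vt)\big(\nabla\vu+\nabla^{\rm T}\vu-\tfrac23\Div\vu\,\Id\big)+\nu(\vt)\Div\vu\,\Id ,
\end{gather*}
and the specific entropy is $\eta=c_v\log\vt-\log\vr$. The functions $\mu,\nu$ are continuous on $(0,\infty)$, and for some $C_1,C_2>0$
\begin{equation}\label{coeff}
\begin{gathered}
C_1(1+\vt)\le\mu(\vt)\le C_2(1+\vt),\qquad 0\le\nu(\vt)\le C_2(1+\vt),\\
C_1(1+\vt^m)\le\kappa(\vt)\le C_2(1+\vt^m).
\end{gathered}
\end{equation}
The Lipschitz continuity of $\mu$ assumed in \cite{LP} will not be used.

\subsection{Weak formulation in perforated domains}

The density and the velocity are always extended by zero to $\R^3$.

\begin{Definition}\label{def}
Let $\vr\in L^\gamma(\Ome)$, $\vr\ge0$, $\vu\in W^{1,2}_0(\Ome;\R^3)$, $\vt>0$ a.e., and $\log\vt,\vt^{m/2}\in W^{1,2}(\Ome)$. The triple $(\vr,\vu,\vt)$ is a \emph{renormalized weak solution} in $\Ome$ with mass $\int_{\Ome}\vr\dx$ if the following hold, all integrands being integrable. First,
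\begin{equation}\label{cont}
\Div(\vr\vu)=0,\qquad \Div(b(\vr)\vu)+(\vr b'(\vr)-b(\vr))\Div\vu=0\qquad\text{in }\mathcal D'(\R^3)
\end{equation}
for all $b\in C^1([0,\infty))$ with $b'\in C_0([0,\infty))$. Second, for all $\vp\in C^1_c(\Ome;\R^3)$,
\begin{equation}\label{mom}
\int_{\Ome}\big((\vr\vu\otimes\vu+p\Id-\St):\nabla\vp+\vr\vf\cdot\vp\big)\dx=0 .
\end{equation}
Third, for all $\psi\in C^1(\overline{\Ome})$,
\begin{equation}\label{ener}
L\int_{\partial\Ome}(\vt-\vt_0)\psi\dS
=\int_{\Ome}\Big(\big((\vr e+\tfrac12\vr|\vu|^2+p)\vu-\St\vu+\vq\big)\cdot\nabla\psi+\vr\vf\cdot\vu\,\psi\Big)\dx .
\end{equation}
It is a \emph{renormalized weak entropy solution} if also, for all such $\psi\ge0$,
\begin{equation}\label{entr}
\int_{\Ome}\Big(\frac{\St:\nabla\vu}{\vt}-\frac{\vq\cdot\nabla\vt}{\vt^2}\Big)\psi\dx
+L\int_{\partial\Ome}\Big(\frac{\vt_0}{\vt}-1\Big)\psi\dS
\le-\int_{\Ome}\Big(\frac\vq\vt+\vr\eta\vu\Big)\cdot\nabla\psi\dx .
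\end{equation}
Solutions in $\Om$ are defined in the same way.
\end{Definition}

Existence for fixed $\e$ is due to Novotn\'y and Pokorn\'y \cite{NP}. Our proof applies to every solution in the sense of this definition.

\subsection{Main result}

We assume that $\vf\in L^\infty(\Om;\R^3)$, $L>0$, $0<M_0\le M_\e\le M_1$, and that for some $q_0>1$\,\footnote{In \cite{LP}, $\vt_0$ is assumed to lie in $L^{q_0}$ of every smooth surface of finite area in $\Om$, and this is used in the form \eqref{data}. The literal wording, with disconnected surfaces allowed, does give the last bound in \eqref{data} for small $\e$. Otherwise, by compactness, $\int_{\Gamma_\e\cap O}\vt_0^{q_0}\dS$ would be unbounded as $\e\to0$ for every neighbourhood $O$ of some point. We could then choose disjoint open shells $O_j$ shrinking to this point, and $\e_j$ with $|\Gamma_{\e_j}|\le2^{-j}$ and $\int_{\Gamma_{\e_j}\cap O_j}\vt_0^{q_0}\dS\ge1$. The surface $\bigcup_j(\Gamma_{\e_j}\cap O_j)$ would violate the assumption.}
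\begin{equation}\label{data}
\vt_0\ge T_0>0\ \text{ on }\partial\Ome,\qquad \vt_0\in L^1(\partial\Om),\qquad \|\vt_0\|_{L^{q_0}(\Gamma_\e)}\le C .
\end{equation}

\begin{Theorem}[{\cite[Theorem 2.2]{LP}}]\label{main}
Let $\gamma>2$, $m>2$, and
\[
\alpha>\max\Big\{\frac{2\gamma-3}{\gamma-2},\frac{3m-2}{m-2}\Big\},\qquad
\Theta=\min\Big\{2\gamma-3,\ \gamma\,\frac{3m-2}{3m+2}\Big\}.
\]
Let $(\vre,\vue,\vte)$ be renormalized weak entropy solutions in $\Ome$ with masses $M_\e$, and extend $\vte$ to $\Om$ as in Section \ref{s:ext}. Then
\begin{equation}\label{bound}
\|\vre\|_{L^{\gamma+\Theta}(\Om)}+\|\vue\|_{W^{1,2}_0(\Om)}+\|\vte\|_{W^{1,2}(\Om)}+\|\vte\|_{L^{3m}(\Om)}\le C .
\end{equation}
Every weak limit $(\vr,\vu,\vt)$ along a sequence $\e\to0$ is a renormalized weak solution in $\Om$ with mass $\lim M_\e$. In particular, $\vr\ge0$ and $\vt>0$ a.e.\ in $\Om$.
\end{Theorem}

It is convenient to work with the integrability exponents of the pressure and of the density,
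\[
s=\min\Big\{3-\frac3\gamma,\ \frac{6m}{3m+2}\Big\},\qquad \beta=\gamma s=\gamma+\Theta .
\]
Since $3-s'=3\min\{\frac{\gamma-2}{2\gamma-3},\frac{m-2}{3m-2}\}$, the hypothesis on $\alpha$ says exactly that $s'<d$. All we shall need about the exponents is
\begin{equation}\label{exps}
2<s'<d<3<\beta,\qquad \frac1\beta+\frac13\le\frac1s,\qquad \frac1{3m}+\frac12\le\frac1s .
\end{equation}

\subsection{Classical tools}\label{s:tools}

Let $D\subset\R^3$ be a bounded Lipschitz domain and $1<q<\infty$. The constants in (B) and (E) depend only on $q$ and on the diameter and Lipschitz character of $D$. Hence they are uniform over the reference cells.

\begin{itemize}
\item[(B)] (Bogovskii; \cite[Section III.3]{Galdi}.) There is a linear map $\Bog_D:L^q_0(D)\to W^{1,q}_0(D;\R^3)$, the same for all $q$, with $\Div\Bog_Dg=g$ and $\|\nabla\Bog_Dg\|_{L^q}\le C\|g\|_{L^q}$. It maps $C_c^\infty$ functions to $C_c^\infty$ fields. The estimate is invariant under dilations of $D$.

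\item[(E)] (Stein; \cite[Chapter VI]{Stein}.) There is a linear extension operator which is bounded from $W^{1,2}(D)$ to $W^{1,2}(\R^3)$ and from $L^q(D)$ to $L^q(\R^3)$. We also have the Poincar\'e and trace inequalities $\|v-\langle v\rangle_D\|_{L^2(D)}\le C\|\nabla v\|_{L^2(D)}$ and $\|v\|_{L^1(\partial D)}\le C\|v\|_{W^{1,1}(D)}$.

\item[(N)] (Calder\'on--Zygmund; \cite[Theorem 9.9]{GT}.) The Newtonian potential $\Delta^{-1}$ is bounded from $L^q(\Om)$ to $W^{2,q}(\Om)$, and $\Delta\Delta^{-1}g=g$.

\item[(R)] (DiPerna--Lions \cite{DL}; \cite[Lemma 3.3]{NS}.) Let $0\le\vr\in L^\beta(\Om)$, $\beta\ge2$, and $\vu\in W^{1,2}_0(\Om;\R^3)$ satisfy the first equation in \eqref{cont}. Then the second one holds for all $b\in C([0,\infty))\cap C^1((0,\infty))$ with $|b'(z)|\le C(z^{-\lambda_0}+z^{\beta/2-1})$, where $0\le\lambda_0<1$.
\end{itemize}

\section{Uniform bounds}

Take $\psi\equiv1$ in \eqref{entr}. By \eqref{sizes}, the sum of the two dissipation terms and of $L\int_{\partial\Ome}\vt_0/\vte\dS$ is at most $L|\partial\Ome|\le C$. The expression $(\nabla\vue+\nabla^{\rm T}\vue-\frac23\Div\vue\,\Id):\nabla\vue$ is nonnegative, and its integral is $\|\nabla\vue\|_{L^2}^2+\frac13\|\Div\vue\|_{L^2}^2$. Hence \eqref{coeff} and \eqref{data} give
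\begin{equation}\label{b1}
\|\vue\|_{W^{1,2}_0(\Om)}+\|\nabla\log\vte\|_{L^2(\Ome)}+\|\nabla\vte^{m/2}\|_{L^2(\Ome)}+\|1/\vte\|_{L^1(\partial\Om)}\le C .
\end{equation}
In particular $\vue$ is bounded in $L^6(\Om)$, and $\psi\equiv1$ in \eqref{ener} yields
\begin{equation}\label{b2}
\|\vte\|_{L^1(\partial\Om)}\le C\big(1+\|\vre\|_{L^{6/5}(\Om)}\big).
\end{equation}

Fix $\chi\in C_c^\infty(B_{2\delta_0}(0))$ with $\chi=1$ on $B_{3\delta_0/2}(0)$, and let $\chi_\e(x)=\sum_n\chi((x-x_n)/r)$. This function equals $1$ near the holes, so $(1-\chi_\e)v\in W^{1,q}_0(\Ome)$ whenever $v\in W^{1,q}_0(\Om)$.

\begin{Lemma}\label{l:cut}
{\rm(i)} If $2\le q\le d$, then $\|\chi_\e v\|_{W^{1,q}(\Om)}\le C(q)\|v\|_{W^{1,q}(\Om)}$.

{\rm(ii)} There are numbers $\omega_\e\to0$ such that $\|\chi_\e v\|_{W^{1,s'}(\Om)}\le\omega_\e\|v\|_{W^{1,\beta}(\Om)}$.
\end{Lemma}

\begin{proof}
Clearly
\begin{equation}\label{leibniz}
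\|\chi_\e v\|_{W^{1,q}(\Om)}\le C\big(\|\nabla v\|_{L^q(U_\e)}+r^{-1}\|v\|_{L^q(U_\e)}\big).
\end{equation}
By H\"older's inequality, the scale invariant Sobolev--Poincar\'e inequality in $Q_n$, and \eqref{sizes},
\begin{align*}
\|v\|_{L^q(B_n)}&\le|B_n|^{1/3}\|v-\langle v\rangle_{Q_n}\|_{L^{3q/(3-q)}(Q_n)}+|B_n|^{1/q}|\langle v\rangle_{Q_n}|\\
&\le Cr\|\nabla v\|_{L^q(Q_n)}+Cr^{d/q}\|v\|_{L^q(Q_n)} .
\end{align*}
As $r^{d/q}\le r$, summing the $q$-th powers over $n$ proves (i). For $q=s'$, H\"older's inequality and the embedding $W^{1,\beta}\subset L^\infty$ bound the right side of \eqref{leibniz} by $C(|U_\e|^{1/s'-1/\beta}+r^{d/s'-1})\|v\|_{W^{1,\beta}}$. This proves (ii), because $s'<d<\beta$.
\end{proof}

We can now reprove the part of \cite[Theorem 2.3]{DFL} that we need.

\begin{Lemma}\label{l:bog}
For $2\le q\le d$ there is a linear map $\Bog_\e:L^q_0(\Ome)\to W^{1,q}_0(\Ome;\R^3)$ with $\Div\Bog_\e g=g$ and $\|\nabla\Bog_\e g\|_{L^q}\le C\|g\|_{L^q}$, where $C$ depends on neither $\e$ nor $q$.
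\end{Lemma}

\begin{proof}
Extend $g$ by zero and let $\vv=\Bog_\Om g$. The field $\chi_\e\vv$ vanishes near $\partial B_n$ and is solenoidal in $T_n$, so its divergence has mean zero over $A_n$. We may therefore define
\[
\Bog_\e g=(1-\chi_\e)\vv+\sum_n\Bog_{A_n}\Div(\chi_\e\vv),
\]
each summand being extended by zero outside $A_n$. This field belongs to $W^{1,q}_0(\Ome;\R^3)$ and has divergence $g$. By (B) and Lemma \ref{l:cut}(i),
\[
\|\nabla\Bog_\e g\|_{L^q}\le\|\nabla\vv\|_{L^q}+C\|\nabla(\chi_\e\vv)\|_{L^q}\le C\|g\|_{L^q}.
\]
The linear map $g\mapsto\nabla\Bog_\e(g-\langle g\rangle_{\Ome})$ does not depend on $q$. Riesz--Thorin interpolation between $q=2$ and $q=d$ thus gives one constant for all $q$.
\end{proof}

The estimate of the density uses the inequality
\begin{equation}\label{temp}
\|\vte\|_{L^{3m}(\Ome)}\le C\big(1+\|\vre\|_{L^{6/5}(\Om)}\big),
\end{equation}
which Lemma \ref{l:temp} below derives from \eqref{b1} and \eqref{b2} alone.

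\begin{Lemma}\label{l:dens}
If \eqref{temp} holds, then $\|\vre\|_{L^\beta(\Om)}\le C$.
\end{Lemma}

\begin{proof}
We omit the index $\e$ on the solution and write $\|\cdot\|_t$ for the norm of $L^t(\Ome)$. Let $t,\tau\in[1,s]$ satisfy $\frac1t\ge\frac1{\gamma\tau}+\frac13$. H\"older's inequality, \eqref{exps}, \eqref{b1} and \eqref{temp} give
\[
\|\vr\vu\otimes\vu\|_t+\|\St\|_t+\|\vr\vf\|_t\le C\big(1+\|\vr\|_{\gamma\tau}\big).
\]
Hence \eqref{mom} implies, with $C$ independent of $t$ and $\tau$,
\begin{equation}\label{dual}
\Big|\int_{\Ome}p\Div\vp\dx\Big|\le C\big(1+\|\vr\|_{\gamma\tau}\big)\|\nabla\vp\|_{t'},\qquad \vp\in C_c^1(\Ome;\R^3).
\end{equation}

Definition \ref{def} provides only $\vr\in L^\gamma$, so we first check that the relevant norms are finite for fixed $\e$. Suppose $\vr\in L^{\gamma\tau}$ and $t>1$. Use \eqref{dual} with $\vp=\Bog_{\Ome}g$ from (B), where $g\in C_c^\infty(\Ome)$ has mean zero. By duality $p\in L^t$, and so $\vr\in L^{\gamma t}$. Starting from $t_0=1$, we obtain $p\in L^{t_k}$ for
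\[
\frac1{t_{k+1}}=\max\Big\{\frac1s,\ \frac1{\gamma t_k}+\frac13\Big\}.
\]
This recursion for $1/t_k$ is a contraction, and its fixed point is $1/s$ by \eqref{exps}. Thus $p\in L^t$ for all $t<s$.

Now let $d'\le t<s$. The choice $\tau=t$ is admissible since $t<3-3/\gamma$. As $p\in L^t$, inequality \eqref{dual} extends to $\vp\in W^{1,t'}_0(\Ome;\R^3)$, in particular to $\vp=\Bog_\e g$ with $g\in L^{t'}_0(\Ome)$. Put $Y=\|\vr\|_{\gamma t}<\infty$. Lemma \ref{l:bog} and duality give $\|p-\langle p\rangle_{\Ome}\|_t\le C(1+Y)$, whence
\[
Y^\gamma\le\|p\|_t\le C\big(1+Y+\|\vr\vt\|_1+\|\vr\|_\gamma^\gamma\big).
\]
By \eqref{temp}, $\|\vr\vt\|_1\le\|\vr\|_{6/5}\|\vt\|_6\le C(1+Y^2)$. Since the mass is bounded and $t>3/2$, interpolation between $L^1$ and $L^{3\gamma/2}$ gives $\|\vr\|_\gamma\le CY^\sigma$ with $\sigma=\sigma(\gamma)\in(0,1)$. Therefore $Y^\gamma\le C(1+Y^2+Y^{\sigma\gamma})$. As $\gamma>2$, we conclude that $Y\le C$, uniformly in $\e$ and $t$. It remains to let $t\uparrow s$.
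\end{proof}

\section{Extensions of functions}\label{s:ext}

We recall the construction of \cite{CSJP,CD}. Let $E_n$ be the extension operator (E) of the reference cell, transported to $A_n$ by translation and dilation. Extend $v\in W^{1,2}(\Ome)$ to a function $E_\e v\in W^{1,2}(\Om)$ by setting
\[
E_\e v=\langle v\rangle_{A_n}+E_n\big(v-\langle v\rangle_{A_n}\big)\quad\text{in }T_n .
\]
In the reference cell, (E) bounds the $L^2$ norm of the gradient of the extension by that of $\nabla v$. Such a bound is invariant under dilations, so summation over $n$ gives
\begin{equation}\label{ext}
\|\nabla E_\e v\|_{L^2(\Om)}\le C\|\nabla v\|_{L^2(\Ome)} .
\end{equation}

The function $K(\theta)=\log\theta+\theta^{m/2}$ is an increasing diffeomorphism of $(0,\infty)$ onto $\R$. We extend the temperature to $\Om$ as
\[
K^{-1}\big(E_\e K(\vte)\big).
\]
This function is positive and agrees with $\vte$ in $\Ome$. We denote it by $\vte$ again.

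\begin{Lemma}\label{l:temp}
The functions $\vte$, $\log\vte$ and $\vte^{m/2}$ belong to $W^{1,2}(\Om)$, their gradients are bounded in $L^2(\Om)$, and
\[
\|\vte\|_{W^{1,2}(\Om)}+\|\log\vte\|_{W^{1,2}(\Om)}+\|\vte\|_{L^{3m}(\Om)}\le C\big(1+\|\vre\|_{L^{6/5}(\Om)}\big).
\]
\end{Lemma}

\begin{proof}
By \eqref{b1} and \eqref{ext}, $\|\nabla K(\vte)\|_{L^2(\Om)}\le C$. Since $m>2$, the derivative $K'(\theta)=\theta^{-1}+\frac m2\theta^{m/2-1}$ dominates the derivatives of $\theta$, $\log\theta$ and $\theta^{m/2}$. So each of these is a $1$-Lipschitz function of $K(\theta)$, which proves the first two assertions.

The two $W^{1,2}$ bounds follow from the Poincar\'e inequality
\[
\|v\|_{W^{1,2}(\Om)}\le C\big(\|\nabla v\|_{L^2(\Om)}+\|v\|_{L^1(\partial\Om)}\big),
\]
together with \eqref{b1}, \eqref{b2} and $|\log\theta|\le\theta+1/\theta$. Finally, Sobolev's inequality for $\vte^{m/2}$ in $\Om$, interpolation and Young's inequality give
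\[
\|\vte\|_{L^{3m}}\le C\big(1+\|\vte\|_{L^m}\big)\le\tfrac12\|\vte\|_{L^{3m}}+C\big(1+\|\vte\|_{L^1}\big).\qedhere
\]
\end{proof}

Lemmas \ref{l:dens} and \ref{l:temp}, with \eqref{b1}, prove \eqref{bound}. They also show that $\log\vte$ and $\vte^{m/2}$ are bounded in $W^{1,2}(\Om)$.

\begin{Remark}
The extension used in \cite{LP} is $\max\{0,E_\e\vte\}$. By (E) and scaling, $E_\e$ is also uniformly bounded on $L^2$ and on $L^{3m}$, so this function obeys \eqref{bound} as well. It has the same weak limits as ours, because the two differ only in $U_\e$. Thus Theorem \ref{main} holds for either extension.
\end{Remark}

\section{Limit passage}

Let $(\vr,\vu,\vt)$ be a weak limit as in Theorem \ref{main}. After passing to a subsequence, \eqref{bound} and the Rellich theorem give
\begin{equation}\label{conv}
\begin{aligned}
&\vre\weak\vr\ \text{ in }L^\beta(\Om),&&\vre^\gamma\weak\overline{\vr^\gamma}\ \text{ in }L^s(\Om),\\
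&\vue\weak\vu\ \text{ in }W^{1,2}_0(\Om),&&\vue\to\vu\ \text{ in }L^q(\Om)\text{ for }q<6,\\
&\vte\weak\vt\ \text{ in }W^{1,2}(\Om),&&\vte\to\vt\ \text{ a.e.\ and in }L^q(\Om)\text{ for }q<3m .
\end{aligned}
\end{equation}
Clearly $\vr\ge0$ and $\int_\Om\vr\dx=\lim M_\e$. By Fatou's lemma $\log\vt\in L^2(\Om)$, so $\vt>0$ a.e. By weak compactness, $\log\vt$ and $\vt^{m/2}$ lie in $W^{1,2}(\Om)$. Since $3m>6$, the viscosities $\mu(\vte),\nu(\vte)$ converge to $\mu(\vt),\nu(\vt)$ in $L^6(\Om)$.

Let $p_\e$ and $\St_\e$ be the pressure and the stress of the extended solution; both vanish in the holes. Each of the sequences below is bounded in $L^s(\Om)$ by \eqref{exps}, and consists of products of a weakly and a strongly convergent factor. Hence
\begin{equation}\label{prod}
\vre\vue\weak\vr\vu,\quad \vre\vue\otimes\vue\weak\vr\vu\otimes\vu,\quad \vre\vte\weak\vr\vt,\quad \St_\e\weak\St\qquad\text{in }L^s(\Om),
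\end{equation}
where $\St$ is the stress of the limit.

\subsection{Limit passage in the energy equation}

Take $\psi\in C^1(\overline\Om)$ in \eqref{ener}. The boundaries of the holes contribute nothing in the limit. Indeed, $\int_{\Gamma_\e}\vt_0\dS\le C|\Gamma_\e|^{1-1/q_0}\to0$, and the trace inequality in (E), rescaled to $A_n$, gives
\[
\int_{\Gamma_\e}\vte\dS\le C\int_{U_\e}\big(|\nabla\vte|+r^{-1}\vte\big)\dx\le Cr^{-1}|U_\e|^{1/2}\le Cr^{d/2-1}\to0 .
\]
On $\partial\Om$ the traces of $\vte$ converge weakly to that of $\vt$.

The field $\kappa(\vte)\nabla\vte$ is bounded in $L^{6/5}(\Om)$, so its integral over the holes tends to zero. It is the gradient of $\int_0^{\vte}\kappa$, which converges to $\int_0^\vt\kappa$ in $L^1(\Om)$ because $m+1<3m$. Hence it converges weakly to $\kappa(\vt)\nabla\vt$.

Every other term is the product of $\vue$, which converges strongly in $L^{s'}$, and a sequence which converges weakly in $L^s$ by \eqref{conv} and \eqref{prod}. Thus \eqref{ener} holds in $\Om$, with $\overline{\vr^\gamma}$ in place of $\vr^\gamma$ in $\vr e$ and in $p$.

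\subsection{Limit passage in the continuity and the momentum equation}

By \eqref{prod}, $\Div(\vr\vu)=0$ in $\mathcal D'(\R^3)$, and (R) gives the renormalized equation. Apply (R) with $b(z)=z\log z$ to $(\vre,\vue)$ and to $(\vr,\vu)$, with a test function equal to $1$ on $\overline\Om$. We get
\begin{equation}\label{zero}
\int_\Om\vre\Div\vue\dx=0=\int_\Om\vr\Div\vu\dx .
\end{equation}

The momentum flux $\Pi_\e=\vre\vue\otimes\vue+p_\e\Id-\St_\e$ is bounded in $L^s(\Om)$. By density, \eqref{mom} therefore holds for all test functions in $W^{1,s'}_0(\Ome;\R^3)$. In particular it holds for $(1-\chi_\e)\vp$ with $\vp\in W^{1,\beta}_0(\Om;\R^3)$. Lemma \ref{l:cut}(ii) then yields
\begin{equation}\label{almost}
\Big|\int_\Om\big(\Pi_\e:\nabla\vp+\vre\vf\cdot\vp\big)\dx\Big|\le C\|\chi_\e\vp\|_{W^{1,s'}(\Om)}\le C\omega_\e\|\vp\|_{W^{1,\beta}(\Om)} .
\end{equation}
Letting $\e\to0$, we obtain \eqref{mom} in $\Om$, again with $\overline{\vr^\gamma}$ in place of $\vr^\gamma$.

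\subsection{Strong convergence of the density}

It remains to show that $\overline{\vr^\gamma}=\vr^\gamma$. Put $\lambda_\e=\frac43\mu(\vte)+\nu(\vte)$. The next lemma is the effective viscous flux identity.

\begin{Lemma}\label{l:flux}
We have $(p_\e-\lambda_\e\Div\vue)(\vre-\vr)\weak0$ in $L^k(\Om)$, where $\frac1k=\frac1s+\frac1\beta<1$.
\end{Lemma}

\begin{proof}
The sequence is bounded in $L^k(\Om)$, so it suffices to prove convergence in $\mathcal D'(\Om)$. Let $\vw_\e=\nabla\Delta^{-1}(\vre-\vr)$. By (N), $\vw_\e\weak\mathbf0$ in $W^{1,\beta}(\Om)$. Since $\beta>3$, it follows that $\vw_\e\to\mathbf0$ uniformly. Taking $\vp=\psi\vw_\e$ in \eqref{almost}, with $\psi\in C_c^\infty(\Om)$, we find that
\begin{equation}\label{tested}
\Pi_\e:\nabla\vw_\e\to0\quad\text{in }\mathcal D'(\Om).
\end{equation}
The matrix $\nabla\vw_\e$ is symmetric and has trace $\vre-\vr$. Hence, with $\mathbf e_i$ the coordinate vectors,
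\begin{equation}\label{algebra}
\begin{aligned}
\Pi_\e:\nabla\vw_\e={}&(p_\e-\lambda_\e\Div\vue)(\vre-\vr)+\sum_{i=1}^3u^i_\e\,(\vre\vue)\cdot\nabla w^i_\e\\
&-\sum_{i=1}^32\mu(\vte)\,\big(\partial_i\vue-(\Div\vue)\mathbf e_i\big)\cdot\nabla w_\e^i .
\end{aligned}
\end{equation}
Each summand has the form $c_\e\vV_\e\cdot\nabla w^i_\e$, where
\begin{itemize}
\item $c_\e$ is $u^i_\e$ or $2\mu(\vte)$, and so converges strongly in $L^q(\Om)$ for all $q<6$;
\item $\vV_\e$ is $\vre\vue$ or $\partial_i\vue-(\Div\vue)\mathbf e_i$, and so is bounded in $L^2(\Om)$ with $\Div\vV_\e=0$.
\end{itemize}
Now $\vV_\e\cdot\nabla w_\e^i=\Div(w^i_\e\vV_\e)\to0$ in $\mathcal D'(\Om)$. This product is bounded in $L^a(\Om)$, where $\frac1a=\frac12+\frac1\beta$, so it tends to zero weakly in $L^a(\Om)$. Since $\beta>3$, we have $a'<6$, and $c_\e$ converges strongly in $L^{a'}(\Om)$. Thus every summand in \eqref{algebra} tends to zero in $\mathcal D'(\Om)$, and \eqref{tested} gives the claim.
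\end{proof}

\begin{Lemma}
We have $\vre\to\vr$ in $L^q(\Om)$ for all $q<\beta$. In particular, $\overline{\vr^\gamma}=\vr^\gamma$.
\end{Lemma}

\begin{proof}
The functions $1/\lambda_\e$ are uniformly bounded and converge a.e., hence in $L^{k'}(\Om)$. So Lemma \ref{l:flux} gives
\[
\int_\Om\Big(\frac{p_\e}{\lambda_\e}-\Div\vue\Big)(\vre-\vr)\dx\to0 .
\]
By \eqref{zero}, $\int_\Om(\vre-\vr)\Div\vue\dx=-\int_\Om\vr\Div\vue\dx\to0$. Moreover, $p(\vr,\vte)/\lambda_\e$ converges a.e.\ and is dominated by $C(\vr^\gamma+\vr)\in L^s\subset L^{\beta'}$. It therefore converges in $L^{\beta'}$, and its integral against $\vre-\vr$ tends to zero. Consequently
\[
\int_\Om\frac{\big(p(\vre,\vte)-p(\vr,\vte)\big)(\vre-\vr)}{\lambda_\e}\dx\to0 .
\]
The numerator is at least $|\vre-\vr|^{\gamma+1}+\vte|\vre-\vr|^2$, while $\lambda_\e\le C(1+\vte)$. Hence
\[
\int_\Om\min\big\{|\vre-\vr|^{\gamma+1},|\vre-\vr|^2\big\}\dx\to0 .
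\]
So $\vre\to\vr$ in measure, and the bound in $L^\beta(\Om)$ gives the assertion.
\end{proof}

The limit therefore satisfies \eqref{cont}, \eqref{mom} and \eqref{ener} in $\Om$, and Theorem \ref{main} is proved.

\end{document}
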